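\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}

\title[Links from del Pezzo fibrations of degree 2]{Sarkisov links of type III and IV from del Pezzo fibrations of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the degree $2$ del Pezzo fibrations in toric $\P(1,1,1,2)$ bundles over $\P^1$ that have a Sarkisov link of type III or IV. Arbitrary terminal singularities are allowed, and the link need not come from the ambient space. Exactly $22$ families occur, and in each we determine which members have a link. In particular, a link exists if and only if the anticanonical class is interior to the mobile cone.
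\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\C$.

\begin{defi}
A \emph{$dP_2$ fibration} is a Mori fibre space $X\to\P^1$ whose general fibre is a del Pezzo surface of degree $2$. Thus $X$ is a $\Q$-factorial terminal projective $3$-fold with $\rho(X)=2$.
\end{defi}

\begin{defi}
We say that $X$ \emph{has a link} if its $2$-ray game is a Sarkisov link of type III or IV. This means that the game consists of anti-flips, flops and flips between $\Q$-factorial terminal $3$-folds, followed by a $K$-negative divisorial contraction or fibration. We say that $X$ satisfies the \emph{$K$-condition} if $-K_X\notin\Int\Mob(X)$.
\end{defi}

A link can exist only if the $K$-condition fails. For the converse one also needs the game to terminate and its anti-flips to be terminal, and the latter can fail even for toric Mori fibre spaces; see \cite{AZ}.

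Smooth $dP_2$ fibrations were studied by Pukhlikov \cite{Puk} and Grinenko \cite{Gri1,Gri2}, who found the smooth non-rigid families; see also Takeuchi \cite{Tak}. Ahmadinezhad \cite[Theorem~3.3]{Ahm} considered general hypersurfaces in $\P(1,1,1,2)$ bundles, which are usually singular. He found $13$ families in which the $2$-ray game of the ambient space restricts to a link, and one example of a link that does not arise in this way \cite[Example~5.3]{Ahm}. In the opposite direction, Abban and Krylov \cite{AK} proved birational rigidity of general quasi-smooth hypersurfaces under a strengthened $K^2$-condition. The $K$-condition for hypersurfaces of degree $1$ and $3$ is studied in \cite{Oka1} and \cite{BCZ}.

We remove two hypotheses from the classification in \cite{Ahm}: that the link is induced by the ambient space, and that $X$ is general. We do not assume quasi-smoothness either. Nine further families appear. In five of them only special members have a link. The main tool is unprojection \cite{PR}, used as in \cite{Ahm,AZ,BCZ}.

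Our theorem concerns links from $X$ itself. It does not say that the remaining fibrations are birationally rigid, and the $K$-condition does not imply this \cite{Ahm2}. We do not treat $dP_2$ fibrations that are not hypersurfaces in a toric bundle.

We use the following known results.
\begin{enumerate}[(a)]
\item A Gorenstein $3$-fold singularity is terminal if and only if it is an isolated cDV point, and the index one cover of a terminal point is terminal. Over a $3$-fold with cDV singularities, an exceptional divisor of discrepancy $0$ has a curve of singular points as its centre \cite{KM,YPG}. A normal hypersurface singularity whose quadratic part has rank at least $2$ is of type $cA$.
\item A $\Q$-factorial klt projective variety with nef and big anticanonical class is a Mori dream space \cite{BCHM}.
\item The minimal model program for klt $3$-folds, the base point free theorem and inversion of adjunction \cite{KM}.
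\end{enumerate}

\section{Construction}

Let $\F$ be a toric $\P(1,1,1,2)$ bundle over $\P^1$, with Cox ring $\C[u,v,x,y,z,t]$ and irrelevant ideal $(u,v)\cap(x,y,z,t)$. Let $X\subset\F$ be a $dP_2$ fibration with equation
\[F=f(u,v)\,t^2+q(u,v,x,y,z)\,t+r(u,v,x,y,z).\]
Put $H=-K_X$ and let $L$ be the class of a fibre. A section of $nH+mL$ has \emph{degree} $n$ and \emph{weight} $m$. We use weight and degree as the two gradings, so that
\[\begin{pmatrix}d\\4\end{pmatrix}\subset\begin{pmatrix}1&1&a&b&c&w\\0&0&1&1&1&2\end{pmatrix},\qquad a\le b\le c.\]
Let $N=\deg f$. By adjunction,
\[w=2+a+b+c-N,\qquad d=2w+N.\]
We call $(a,b,c;N)$ the \emph{type} of $X$. The $K$-condition fails if and only if there is a mobile linear system of negative weight.

Put $k=2+a+b-c$. The coefficients in $F$ of the following monomials are forms in $u,v$ of the degrees shown.
\begin{equation}\label{degrees}
\begin{array}{c|c|c|c|c}
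tz^2&z^3x&z^3y&z^4&y^4\\ \hline
k&k+2+b-N&k+2+a-N&2k-N&8+4a-2k-N
\end{array}
\end{equation}
We write $D_x=(x=0)\subset X$, and similarly for the other variables, and $\Gamma=(x=y=t=0)$.

\begin{lm}\label{basic}
\begin{enumerate}[\rm(i)]
\item We have $f\ne0$, and one of $tz^2,z^3x,z^3y,z^4$ appears in $F$.
\item All fibres are integral and $\Cl X=\Z H\oplus\Z L$. No surface in $X$ meets the general fibre in a line, that is, in a curve of $H$-degree $1$. In particular $D_x$ is prime and $x\nmid r$.
\item We have $H^2L=2$ and $H^3=\frac N2-2(a+b+c)$, and $H+cL$ is nef.
\item Every section of degree at most $3$ is a polynomial in the six variables.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) holds because the general fibre is smooth. The fibres are irreducible because $X\to\P^1$ is a Mori fibre space. If $F=h^e+uP$ near a fibre $u=0$, with $e\ge2$, then $X$ is singular along the positive dimensional locus $u=h=P=0$. So the fibres are reduced. The Picard group of the generic fibre has rank one and $H$ is primitive in it, which gives (ii).

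The locus $x=y=z=0$ in $X$ is finite. Hence $H+cL$ is nef and $(H+aL)(H+bL)(H+cL)=N/2$. Part (iv) follows by pushing forward to $\P^1$, since $F$ has degree $4$.
\end{proof}

\section{Sarkisov links from $dP_2/\P^1$ hypersurfaces}

Two of the conditions in the main theorem need some notation. Suppose that $(a,b,c)=(0,0,1)$ and $F\in(u,v)$.
\begin{itemize}
\item If $N=3$, then $F$ is a cubic form in $u,v,z$. It defines a plane cubic $E$ over the function field of $\P(1,1,2)_{x:y:t}$, passing through $o=(0:0:1)$.
\item If $N=2$, then for general $\lambda\in\C$ the equation $F(u,v,1,\lambda,z,t)=0$ defines a quartic surface $T\subset\P^3$. It contains the line $\Lambda=(u=v=0)$.
\end{itemize}

\begin{theorem}\label{main}
For any $dP_2$ fibration $X\subset\F$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ has a Sarkisov link of type {\rm III} or {\rm IV}.
\item $-K_X\in\Int\Mob(X)$.
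\item The type of $X$ is in Table~\ref{old}, or it is in Table~\ref{new} and $F$ satisfies the condition given there.
\end{enumerate}
Each of the $22$ families contains a $dP_2$ fibration with a link. The last column of Table~\ref{new} gives the end of the link for the members constructed in Section~\ref{examples}.
\end{theorem}

\begin{table}[ht]\small
\[\begin{array}{cl|cl|cl}
\text{No.}&(a,b,c;N)&\text{No.}&(a,b,c;N)&\text{No.}&(a,b,c;N)\\ \hline\hline
1&(-1,-1,-1;1)&6&(-1,-1,-1;0)&11&(-1,-1,1;0)\\
2&(-1,-1,-1;2)&7&(-1,-1,0;1)&12&(-1,0,1;3)\\
3&(-2,-1,-1;0)&8&(-1,-1,0;2)&13&(-1,0,1;4)\\
4&(-1,-1,0;0)&9&(-2,-1,0;0)&&\\
5&(-1,0,0;2)&10&(-1,-1,0;3)&&
\end{array}\]
\caption{The families of \cite[Table 1]{Ahm}, with the same numbering}\label{old}
\end{table}

\begin{table}[ht]\small
\[\begin{array}{cc||l|l}
\text{No.}&(a,b,c;N)&\text{condition}&\text{new model}\\ \hline\hline
14&(-1,0,0;1)&\text{none}&Y_{4,4}\subset\P(1^4,2,3)\\ \hline
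15&(0,0,0;3)&\text{none}&Y_{4,4}\subset\P(1^3,2^3)\\ \hline
16&(0,0,0;2)&\text{the coefficients of }u^2,uv,v^2\text{ in }F&X\\
&&\text{are linearly independent}&\\ \hline
17&(0,0,0;1)&f\nmid q&X\\ \hline
18&(-1,0,1;1)&F\in(u,v^3)\text{ for some choice of }u,v&Y_{4,6}\subset\P(1^3,2,3^2)\\ \hline
19&(0,0,1;5)&F\in(u,v)&\bigl(Y_{4,4}\subset\P(1^4,2,3)\bigr)/\mu_2\\ \hline
20&(0,0,1;4)&F\in(u,v)&\text{a Fano $3$-fold}\\ \hline
21&(0,0,1;3)&F\in(u,v),\ \O_E(2)\not\cong\O_E(6o)&X\\ \hline
22&(0,0,1;2)&F\in(u,v),\ \Lambda\text{ is ample on }T&X
\end{array}\]
\caption{The remaining families}\label{new}
\end{table}

Family 14 is \cite[Example 5.3]{Ahm}. Family 16 is the analogue of the hypersurface of bidegree $(2,3)$ in $\P^1\times\P^3$ described in \cite{Gri2}. Links starting from Fano complete intersections are studied in \cite{BZ,Oka2}, and we claim no novelty for individual links that can be seen from that end.

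Section~\ref{links} proves $(1)\Rightarrow(2)$ and constructs the links in Families 1--21. It also shows that the conditions in Families 16, 17 and 21 are necessary. Section~\ref{failing} completes $(2)\Rightarrow(3)$, and Section~\ref{last} constructs the link in Family 22.

\section{Construction of the links}\label{links}

\subsection{Mobile cones}

Suppose that $X$ has a link, and let $D$ be the class defining its last contraction. A contracted curve $\gamma$ has $D\gamma=0$ and $H\gamma>0$. It also has $L\gamma>0$, because an ample class on the last model is a positive combination of $L$ and $D$. So $H$ lies strictly between $L$ and $D$, which proves $(1)\Rightarrow(2)$.

A mobile system has only finitely many base curves. Therefore
\begin{equation}\label{curves}
\text{if (2) holds, only finitely many curves $\gamma\subset X$ have $H\gamma=0<L\gamma$.}
\end{equation}

When $F\in(u,v)$, we write
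\[F=uP+v^jQ,\qquad v^jQ=F|_{u=0},\qquad v\nmid Q,\]
and let $P_0,Q_0\in\C[x,y,z,t]$ be the values of $P,Q$ at $u=v=0$. On $X$,
\[s=P/v^j=-Q/u\]
is a section of degree $4$ and weight $d-j-1$.

\begin{lm}\label{cox}
If $F\notin(u,v)$, the Cox ring of $X$ is generated by $u,v,x,y,z,t$. If $F\in(u,v)$ and $P_0,Q_0$ are coprime, it is generated by these and $s$, with relations $us+Q=v^js-P=0$. In either case, the $K$-condition holds if at most one generator has negative weight.
\end{lm}

\begin{proof}
The Cox ring is the ring of functions on the complement of the irrelevant locus in $(F=0)\subset\C^6$. The stated ring defines a complete intersection of dimension $5$ that contains this variety as an open subset. By hypothesis the complement has dimension at most $3$, so functions extend. If only one generator has negative weight, it divides every section of negative weight.
\end{proof}

\begin{lm}\label{weak}
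Let $X'$ be a $\Q$-factorial terminal projective $3$-fold, isomorphic to $X$ in codimension one, on which $H$ is nef and big. If $(2)$ holds, then $X$ has a link.

Otherwise the anticanonical morphism of $X'$ contracts a prime divisor $G\sim nH-lL$ with $l>0$ and $H^2G=0$. Every effective divisor of negative weight contains $G$. If $G$ is contracted to a curve, then $l\in\{1,2\}$.
\end{lm}

\begin{proof}
The variety $X'$ is a Mori dream space, so $\Mob(X)$ is a finite union of nef cones. Suppose that $H$ is interior. Moving from $H$ towards either edge, we meet at most one flop, then flips, and then a $K$-negative contraction. All models are therefore terminal, and together they form the link.

If $H$ spans an edge, it defines a divisorial contraction. A contracted curve $\gamma$ has $H\gamma=0$, $L\gamma>0$ and $G\gamma<0$. This gives $l>0$, and shows that divisors of negative weight contain $G$. If the image of $G$ is a curve, its general fibre $\gamma$ is the reduced exceptional curve of the minimal resolution of a Du Val point, and lies in the smooth locus of $X'$. Thus $-2=G\gamma=-l\,L\gamma$.
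\end{proof}

\subsection{An anti-flip}

Suppose that $b\le0$, $c=1$, $w\le1$ and $\Gamma\subset X$. Then $H+L$ defines a birational morphism contracting only $\Gamma$, and $H\Gamma=-1$. In the chart $z=1$, the remaining $\C^*$ acts on $u,v,x,y,t$ with exponents $-1,-1,1-a,1-b,2-w$. We call these \emph{orders}. The flips in the next lemma are of the kind classified by Brown \cite{Bro}.

\begin{lm}\label{antiflip}
Suppose that $x,y,t$ can be renamed $\xi,\eta,\tau$ so that one of the following holds in the chart $z=1$.
\begin{enumerate}[\rm(i)]
\item The orders of $\xi,\eta$ are $2,1$, and the coefficient of $\tau$ in $F$ is a nonzero constant.
\item The orders of $\xi,\eta,\tau$ are $1,1,m_0$ with $m_0\ge2$, the coefficient of $\tau$ in $F$ is $u$, and $F\in(u,v)$.
\end{enumerate}
Then the anti-flip $X\dashrightarrow X'$ of $\Gamma$ exists and $X'$ is terminal. In case {\rm(ii)} there is an $m\ge m_0$ such that the anti-flip is locally the variation of the $\C^*$ quotient of a hypersurface
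\[u\sigma+g_m(\xi,\eta)+\dots=0.\]
Here $\sigma$ has order $m+1$, the form $g_m$ is nonzero of degree $m$, and the omitted terms lie in $(u,v)\cdot(\xi,\eta,\sigma)^2$.
\end{lm}

\begin{proof}
We work with $\C^*$-invariant analytic germs. In case (i) we eliminate $\tau$ and obtain the Francia anti-flip $(1,1,-2,-1)$.

In case (ii), a neighbourhood of $\Gamma$ is the quotient of $(\varphi=0)\setminus(u=v=0)$, where
\[\varphi\in u\tau+(\xi,\eta,\tau)^2\]
is homogeneous of order $m=m_0-1$. As long as $\varphi\in(u,v)$, write $\varphi=uP+vQ$ and adjoin $\tau'=P/v=-Q/u$. This changes nothing outside $u=v=0$. Both $P-\tau$ and $Q$ lie in $(\xi,\eta,\tau)^2$, so the equation $P=v\tau'$ can be solved for $\tau$. We are left with $\varphi'=u\tau'+Q$, which has the same shape, with $m$ increased by one.

The process stops. Indeed, at the point $u=0$, $v=1$ of $\Gamma$, the equation has the form $\tau u'+g$ in local coordinates $u',\tau,\xi,\eta$, with $g\in(\xi,\eta)^m$. So the Milnor number of this isolated singularity of $X$ is at least $m(m-1)/2$. When the process stops, $\varphi$ has the stated form.

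Define $X'$ by removing $(\xi=\eta=\sigma=0)$ instead of $(u=v=0)$. The new locus is the curve $u=v=g_m=0$, and $-L$ is ample on it. So $X'$ is the anti-flip, and it is projective and $\Q$-factorial.

On the new curve, $\partial\varphi/\partial u\ne0$ wherever $\sigma\ne0$. The only singularity there is the point $\xi=\eta=0$, which has type $\frac1{m+1}(1,1,-1)$ in the coordinates $\xi,\eta,v$. At the finitely many points with $\sigma=0$ the action is free, and $\sigma$ enters the quadratic part only through $u\sigma$. These points are smooth or isolated of type $cA$.
\end{proof}

Since $H+L$ is trivial on the new curves, $H$ is positive on them.

\subsection{Geometry of the links}\label{geometry}

\subsubsection*{Families 1--13}
Either $x$ and $y$, or $x$ and $t$, have negative weight. Their divisors have no common component by Lemma~\ref{basic}, so (2) holds. In Families 1--10 we have $c\le0$. Hence $H$ is nef and Lemma~\ref{weak} applies with $X'=X$.

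In Families 11--13 the only curve on which $H$ is negative is $\Gamma$. Indeed, such a curve lies in $x=y=0$. In Family 11 this forces $t^2=0$, and in Families 12 and 13 the curve lies in $D_t$ because $w<0$. By \eqref{degrees} and Lemma~\ref{basic}(i), $F$ contains $z^3x$ or $z^3y$ in Family 11, and $tz^2$ in the other two, with constant coefficient. Now apply Lemmas~\ref{antiflip}(i) and~\ref{weak}.

\subsubsection*{Families 14--17}
Here $H$ is nef on $X$, and $H^3=\frac52,\frac32,1,\frac12$ respectively. It remains to decide whether the divisor $G$ of Lemma~\ref{weak} exists. If it does, it is contracted to a curve, because $H$ is ample on the fibres of $X\to\P^1$.

In Family 14 we would have $G=D_x$, but $H^2D_x=\frac12$.

In Family 15 we would have $G\subset D_t$. Then $G=D_t$ by Lemma~\ref{basic}(iv), but $H^2D_t=1$.

In Family 16 we have $\F=\P^1\times\P(1,1,1,2)$ and $F=u^2F_0+uvF_1+v^2F_2$. If the $F_i$ are linearly dependent, they vanish on a common curve $\Delta$. The surface $\P^1\times\Delta$ then violates \eqref{curves}. If they are independent, the group
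\[H^0(X,4H-2L)=\ker\bigl(H^1(\P^1,\O(-4))\xrightarrow{F}H^1(\P^1,\O(-2))\otimes\C[x,y,z,t]_4\bigr)\]
is zero. As $G\sim l(2H-L)$ with $l\le2$, there is no such $G$.

In Family 17 take $f=u$, so that $F|_{u=0}=v^2q_0t+v^3r_0$ with $q_0,r_0\in\C[x,y,z]$. If $q_0=0$, then $P_0=t^2$ and $Q_0=r_0$ are coprime, and the $K$-condition holds by Lemma~\ref{cox}.

Suppose that $q_0\ne0$ and that $G$ exists. The generic fibre of $X\dashrightarrow\P^2_{x:y:z}$ is the plane cubic $F=0$ in the variables $u,v,t$, minus the point $o=(0:0:1)$. On it $L\sim o+o'$, where $o$ and $o'$ are the two points at infinity of the model
\[\theta^2=(q^2-4r)|_{u=1}=\textstyle\sum_{i=0}^4b_iv^i,\qquad b_4=q_0^2,\quad b_3\equiv-4r_0\bmod q_0.\]
Since $G$ does not dominate $\P^2$ and $l\le2$, we have $2o\sim2o'$. A function with divisor $2o-2o'$ is a multiple of $\theta+p(v)$ with $p$ quadratic, and its norm is constant in $v$. So $\sum b_iv^i-p^2$ is constant in $v$, which gives
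\[8b_4^2b_1-4b_4b_3b_2+b_3^3=0.\]
Hence $q_0$ and $r_0$ have a common factor. This contradicts the integrality of the fibre $u=0$.

\subsubsection*{Family 18}
Write $F=uP+v^3Q$ and $s=P/v^3$. Both $x$ and $s$ have weight $-1$. On $x=y=0$, the polynomial $P$ is a nonzero multiple of $t^2$. So $x=y=s=0$ is exactly $\Gamma$. In particular $s$ does not vanish on $D_x$, so (2) holds, and $H$ is negative only on $\Gamma$.

By \eqref{degrees} and Lemma~\ref{basic}(i), the coefficient of $z^3x$ is a nonzero multiple of $u$. Apply Lemma~\ref{antiflip}(ii) with $\tau=x$, and then Lemma~\ref{weak}.

\subsubsection*{Families 19--21}
Suppose that $F\in(u,v)$. By \eqref{degrees}, no term of $F$ is divisible by $z^3$. So the coefficient of $tz^2$ is a nonzero linear form, which we call $u$. Lemma~\ref{antiflip}(ii) applies with $\tau=t$ and gives $m\ge N-1\ge2$.

The base curve $x=y=0$ of $|H|$ has equation $t(ft+uz^2)=0$. If $u\nmid f$, it consists of $\Gamma$ and one curve of $H$-degree $\frac N2-1$. If $u\mid f$, it consists of $\Gamma$, a curve of $H$-degree $\frac12$ in the fibre $u=0$, and a curve of $H$-degree $\frac{N-3}2$ disjoint from $\Gamma$.

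On $X'$, the component that met $\Gamma$ becomes the $v$-axis at the point of index $m+1$. Its $L$-degree increases by $\frac1{m+1}$, so its $H$-degree decreases by $\frac1{m+1}\le\frac13$. Therefore $H$ is nef on $X'$, and there
\begin{equation}\label{numbers}
H^3=\frac N2-1-\frac1{m+1}>0,\qquad H^2L=1+\frac1{m+1},\qquad HL^2=\frac m{m+1}.
\end{equation}
The last number is the degree of the new curve $(g_m=0)\subset\P(1,1,m+1)$.

If $N=4$ or $5$, then $t$ has negative weight. As in Family 15, $G$ could only be $D_t$. But $H^2D_t=1-\frac{N-1}{m+1}>0$. So $X$ has a link.

Let $N=3$. The fibres of $X\setminus\Gamma\to\P(1,1,2)$ are plane cubics minus $o$. None is a surface, by Lemma~\ref{basic}. On the generic fibre $E\setminus o$, the class $H$ is trivial and $L$ restricts to $\O(1)$. Suppose that $G$ exists. The map to $\P(1,1,2)$ factors through the anticanonical morphism, so $G$ is contracted to a curve and does not dominate $\P(1,1,2)$. Hence $l\le2$ and $\O_E(2)\cong\O_E(6o)$.

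Conversely, suppose that $\O_E(2)\cong\O_E(6o)$. Then $2L$ is linearly equivalent to a combination of divisors lying over curves. So for some irreducible curve $\Delta\subset\P(1,1,2)$, the preimage of $\Delta$ has a component of nonzero weight. The whole preimage has weight $0$, so it is reducible and has a component of negative weight. By Lemma~\ref{basic}(iv), $\Delta$ has degree at least $4$.

The coefficient of $uz^2$ in $F$ is a nonzero form of degree $2$, so the general cubic over $\Delta$ is smooth at $o$. It is reducible, so it has a component that misses $o$. These components violate \eqref{curves}, and the $K$-condition holds.

\section{Failing cases}\label{failing}

\subsection{Elimination process}

\begin{prop}\label{eliminate}
Suppose that $(2)$ holds. Then the type of $X$ is in Table~\ref{old} or~\ref{new}, or is $(0,0,1;1)$. In Families 19--22 we have $F\in(u,v)$. In Family 18 we have $F\in(u,v^3)$ for some choice of $u,v$.
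\end{prop}

\begin{proof}
Let $M=H-\mu L$, with $\mu>0$, be proportional to a mobile class. Then $M\cdot D\cdot(H+cL)\ge0$ for every effective $D$. Taking $D=D_x$, $D_t$ and $M$ gives
\begin{equation}\label{ineq}
N>4b,\qquad N<8-2k,\qquad N>4(a+b).
\end{equation}
Since $x\nmid r$, we have $d\ge4b$. Together with Lemma~\ref{basic}(i), this gives
\begin{equation}\label{ineq2}
N\le8+4a-2k,\qquad\text{and}\qquad k\ge0\ \text{ or }\ N\le k+2+b.
\end{equation}

Suppose first that $k<0$. Then $4b<N\le k+2+b$ forces $k=-1$ and $(b,N)=(-1,0)$ or $(0,1)$. Also $a\ge-2$. The first case gives Families 9 and 11. In the second, \eqref{degrees} and Lemma~\ref{basic}(i) show that $F\notin(u,v)$. Since $w=2a+4\ge0$, Lemma~\ref{cox} excludes this case.

Now let $k\ge0$. As $k\le2+a$, we have $a\ge-2$. By \eqref{ineq}, $b\le1$ and $a\le0$. The solutions of \eqref{ineq} and \eqref{ineq2} are as follows.
\[\begin{array}{l|l||l|l||l|l}
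(a,b,c)&N&(a,b,c)&N&(a,b,c)&N\\ \hline
(-2,-2,-2)&0&(-1,-1,0)&0,\dots,4&(0,0,2)&1,\dots,7\\
(-2,-1,-1)&0&(-1,0,1)&1,\dots,4&(0,1,2)&5\\
(-1,-1,-1)&0,1,2&(0,0,0)&1,2,3&(0,1,3)&5,6,7\\
(-1,0,0)&1,2&(0,0,1)&1,\dots,5&&
\end{array}\]
The type $(-2,-2,-2;0)$ is a product, of Picard number $9$. For $(-1,-1,0;4)$ we have $r\in\C[x,y]$, so the components of $D_t$ contradict Lemma~\ref{basic}(ii).

If $a=0$, or the type is $(-1,0,1;1)$ or $(-1,0,1;2)$, at most one variable has negative weight. So $F\in(u,v)$ by Lemma~\ref{cox}. If moreover $k=0$, then $tz^2$ does not appear in $F$, and Lemma~\ref{basic}(i) requires $2+b-N\ge1$. This removes $(-1,0,1;2)$, all types $(0,1,3;N)$, and $(0,0,2;N)$ for $N\ge2$.

For each of the next three types we choose $u$ so that $P_0$ and $Q_0$ are coprime.

\emph{Type $(-1,0,1;1)$.} Let $u$ be the coefficient of $z^3x$. Then $P_0=z^3x+p(t,zy)$ with $p$ quadratic, and $z^3x$ does not appear in $Q_0$. If $t^2$ appears in $p$, then $P_0$ is irreducible. Otherwise $j=1$ and $Q_0$ is a quadratic form in $t,zy$ containing $t^2$. A common factor would then be free of $x$, hence would divide $z^3$, which is impossible.

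\emph{Type $(0,0,2;1)$.} Let $u=f$. Then $P_0=t^2+z^3p(x,y)$ with $p$ linear. If $j=1$, then $Q_0$ does not involve $t$. If $j>1$, then $p\ne0$, so $P_0$ is irreducible, while $t^2$ does not appear in $Q_0$.

\emph{Type $(0,1,2;5)$.} Let $u$ be the coefficient of $tz^2$. The other monomials of weight $4$ are $z^2x^2$, $zxy^2$ and $y^4$. Since $x\nmid r$ and $F\in(u,v)$, the monomial $y^4$ appears in $F$. If it appears in $P_0$, then $P_0$ is irreducible and different from $Q_0$. Otherwise $j=1$, and $Q_0$ contains $y^4$ and is free of $t$. A common factor would then divide $z^2$, which is impossible.

By Lemma~\ref{cox}, the section $s$ must have negative weight in all three cases, so $j\ge d$. For the first type this says $F\in(u,v^3)$. For the other two, $Q$ would involve only variables of weight $0$. It would be a binary form in $x,y$ or in $x^2,t$, and the fibre $u=0$ would not be integral.
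\end{proof}

\subsection{The types $(0,0,1;1)$ and $(0,0,1;2)$}

Let $X$ have one of these types, with $F\in(u,v)$. For $N=1$ this is automatic. Let $S=(y=\lambda x)$ be a general member of the pencil $|H|$. Let $C=(x=y=0)$ be its base curve, and put $U=X\setminus C$. Then $S\cap U$ is smooth and isomorphic to $T\setminus\Lambda$, where
\[T=\bigl(F(u,v,1,\lambda,z,t)=0\bigr)\subset\P(1,1,1,w),\qquad\Lambda=(u=v=0),\qquad w=3-N.\]
By Lemma~\ref{basic}(i), the equation of $T$ has a nonzero part linear in $u,v$. So $T$ is normal. Also $K_T\sim0$ and $\Lambda\cdot\O(1)=1/w$. We use Mumford's intersection numbers on $T$, and write $p_t=(0:0:0:1)$. Below, $A_i$ and $B_i$ denote forms of degree $i$ in $x,y$.

\begin{lm}\label{positive}
If $(2)$ holds, then $\Lambda^2>0$ and $\Lambda$ meets every curve on $T$.
\end{lm}

\begin{proof}
A general member of a mobile system of weight $-l<0$ restricts to a nonzero section of $\O(-l)$ on $T\setminus\Lambda$. So $\kappa\Lambda\sim D+\O(l)$, where $\kappa>0$ and $D$ is effective and does not contain $\Lambda$. Hence $\Lambda^2>0$. The second statement follows from \eqref{curves}, as $\lambda$ varies.
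\end{proof}

\begin{lm}\label{divides}
If $\Lambda^2>0$, we can choose $u$ dividing $f$ so that $2\le j<d$ and $Q_0$ divides $P_0$ after the substitution $(x,y)=(1,\lambda)$.
\end{lm}

\begin{proof}
Decompose the equation of $T$ as $uP+v^jQ$, in any coordinates with $P_0\ne0$. Write $\dv u=j\Lambda+R$. Then $1/w=j\Lambda^2+\Lambda R$, so $\Lambda R<1/w$. The divisor
\[R+\dv P-\dv Q=j(\dv v-\Lambda)\]
is effective and does not contain $\Lambda$. If $Q_0$ vanished to higher order than $P_0$ at a point of $\Lambda$, the local intersection number of $\Lambda$ and $R$ there would be at least $1/w$. So $Q_0\mid P_0$.

If $j=1$, then $P_0$ and $Q_0$ are proportional, and a new choice of $u$ makes $j\ge2$. If $N=1$, this forces $u\mid f$. If $N=2$, then $P_0$ has degree at most one in $t$. So $t^2$ does not appear in $Q_0$, and again $u\mid f$. In particular $u$ does not depend on $\lambda$. Finally, $j=d$ would make the fibre $u=0$ of $X$ non-integral.
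\end{proof}

Suppose that $T$ has Du Val singularities. Then $\Lambda^2=-2+\sum\delta_p$, summed over the singular points on $\Lambda$. At an $A_{n-1}$ point, $\delta_p=i(n-i)/n$ if $\Lambda$ meets the $i$-th exceptional curve. We have $i=1$ or $n-1$ when $\Lambda$ is not tangent to the kernel of the Hessian. For $D_5$ we have $\delta_p\le\frac54$, and for $E_6$ we have $\delta_p=\frac43$. We identify singularities by their quasi-homogeneous leading terms.

\begin{lm}
The $K$-condition holds for the type $(0,0,1;1)$.
\end{lm}

\begin{proof}
Otherwise Lemma~\ref{divides} applies. Here $P_0$ is a monic quadratic form in $t,z^2$ with constant coefficients. So $z\nmid Q_0$, and $j=3$. After adding a multiple of $z^2$ to $t$, we have
\[P_0=t(t+\epsilon z^2),\qquad Q=tA_2+vzB_3+v^2B_4,\qquad A_2\ne0.\]
The point $p_t$ has type $A_1$. The other singular points of $T$ are the zeros of $P_0$ on $\Lambda$.

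Let $\epsilon\ne0$. The point $t=-\epsilon z^2$ has type $A_2$. The coefficients of $z^3$ and $z^2$ in $r$ are divisible by $u$, so two further translations of $t$ remove them. The fibre $u=0$ is integral, so $B_3$ and $B_4$ are not both zero. Hence the point $t=0$ has type $A_3$ or $A_4$, with quadratic part $ut$. Thus
\[\Lambda^2\le-2+\tfrac12+\tfrac23+\tfrac45<0.\]

Let $\epsilon=0$. Then $P$ has a nonzero term $vz^3B_1$, for otherwise $X$ has multiplicity $3$ at the point $u=0$ of $\Gamma$. At $t=0$, the leading term of $T$ is $u(t^2+B_1v)+A_2v^3t$. This is an $A_6$ point with $i=2$, and
\[\Lambda^2=-2+\tfrac12+\tfrac{10}7<0.\]
Both cases contradict Lemma~\ref{positive}.
\end{proof}

Now let $N=2$ and $\Lambda^2>0$. With $u$ as in Lemma~\ref{divides}, we may assume that $f=uv$ or $f=u^2$, and that $P_0=tz^2$ or $P_0=z^3x$. Write
\[F|_{u=0}=v^2(tzA_1+z^2B_2)+v^3(tA_2+zB_3)+v^4B_4.\]

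\begin{lm}\label{three}
The surface $T$ has Du Val singularities, and one of the following holds.
\begin{enumerate}[\rm(I)]
\item $P_0=tz^2$, and either $f=uv$, or $f=u^2$ and $A_1,A_2$ have no common zero.
\item $P_0=z^3x$, $f=uv$, $j=3$ and $Q=zB_3+vB_4$.
\item $P_0=tz^2$, $f=u^2$, $j=3$ and $Q=tA_2+vB_4$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $P_0=z^3x$. Then $Q_0$ is free of $t$, so $A_1=0$. If $f=u^2$, then $X$ is singular along $u=x=y=0$. So $f=uv$, and the only singular point $p_t$ of $T$ has type $A$. If $j=2$, its leading term is $u(v+z^3)+B_2v^2z^2$. This is an $A_7$ point with $i=3$, which gives $\Lambda^2=-\frac18$. Hence $j=3$, and we are in case (II).

Let $P_0=tz^2$. The singular points of $T$ are $p_t$ and $p_z=(0:0:1:0)$. The point $p_z$ has type $A$, and so does $p_t$ if $f=uv$. So assume that $f=u^2$. Then $A_1$ and $A_2$ are not both zero, for otherwise the index one cover of $X$ at $u=x=y=z=0$ is not cDV. The leading term of $T$ at $p_t$ is
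\begin{equation}\label{DE}
\begin{array}{lll}
u^2+uz^2+A_1v^2z&(\text{type }D_5)&\text{if }A_1(1,\lambda)\ne0,\\
u^2+uz^2+A_2v^3&(\text{type }E_6)&\text{if }A_1(1,\lambda)=0\ne A_2(1,\lambda).
\end{array}
\end{equation}

Assume that $A_1$ and $A_2$ have a common zero. If $j=3$, then $A_2\ne0$, and $Q_0\mid P_0$ gives $B_3=0$. This is case (III). If $j=2$, then $Q_0\mid P_0$ shows that exactly one of $A_1,B_2$ is nonzero.

If $B_2\ne0$, then $p_z$ is a node and $\Lambda^2=-2+\frac43+\frac12<0$.

If $A_1\ne0$, then $A_1\mid A_2$. Translate $t$ to remove the terms of $r$ divisible by $z^2$. Near $p_z$ the equation is $t(q+u^2t)+r(u,v)$, and $u=-A_1v^2+\cdots$ along $q=0$. If $B_3\ne0$, then $r$ has order $3$ along this curve. If $B_3=0$, the coefficient of $v^4$ along it is congruent to $B_4$ modulo $A_1$. That coefficient is nonzero because the fibre $u=0$ is integral. So $\delta_{p_z}\le\frac34$, and $\Lambda^2\le-2+\frac54+\frac34=0$.

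Both cases with $j=2$ contradict $\Lambda^2>0$.
\end{proof}

By Lemmas~\ref{positive} and~\ref{three} and Nakai's criterion, (2) implies that $\Lambda$ is ample in Family 22. This completes the proof of $(2)\Rightarrow(3)$.

\section{The link in Family 22}\label{last}

Assume that $F\in(u,v)$ and that $\Lambda$ is ample, so that $S\cap U$ is affine. Several anti-flips may now be needed. We obtain them from the minimal model program, and then prove that they are terminal.

\begin{lm}\label{mmp}
There is a $\Q$-factorial projective $3$-fold $X'\supset U$, isomorphic to $X$ in codimension one, on which $H$ is nef and big and $(X',|H|)$ is canonical. Every curve in $X'\setminus U$ is a base curve of $|H|$ or lies in a single member of $|H|$. No divisor is contracted by the anticanonical morphism of $X'$.
\end{lm}

\begin{proof}
In cases (I) and (III) the scheme $C$ is reduced. In case (II) it is non-reduced only along $\Gamma$, where $F$ has the term $uz^3x$. So $S$ is generically smooth along $C$, and hence normal. It has $K_S\sim0$ and is birational to the K3 surface $T$, so its singularities are Du Val. By inversion of adjunction $(X,S)$ is plt. It is then canonical, as $K_X+S\sim0$.

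Run the minimal model program for the klt pair $(X,\frac{1+\varepsilon}2(S_1+S_2))$, where $S_1,S_2\in|H|$ are general and $\varepsilon>0$ is small. Its log canonical class is $\varepsilon H$. Each step therefore flips base curves of $|H|$, and is crepant for $K+S$. We reach $X'\supset U$ with $H$ nef. The transform $S'$ of $S$ is normal, since $(X',S')$ is plt.

The complement of the affine set $S\cap U$ in $S'$ has pure dimension one and supports a big divisor. Since $S'$ is general, this complement is the base curve $C'$ of $|H|$. So $H^3>0$. Any other curve in $X'\setminus U$ misses $S'\setminus C'$, and hence lies in a member of the pencil.

A contracted divisor $G$ is not a member of the pencil, since $H^3>0$. All members are prime, so $G$ meets $S'$ in a curve not contained in $C'$. That curve is $H$-trivial, hence disjoint from $C'$. This is impossible because $S\cap U$ is affine.
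\end{proof}

\begin{prop}
The $3$-fold $X'$ is terminal. Hence $X$ has a link.
\end{prop}

\begin{proof}
Suppose that an exceptional divisor $D$ over $X'$ has discrepancy at most $0$. Since $(X',|H|)$ is canonical, $D$ has discrepancy $0$ for $(X',S')$, and its centre is not contained in $C'$. The centre does not meet $U$. By Lemma~\ref{mmp}, $(x:y)$ is constant on $D$. We compare $X'$ with another model containing $U$. On this model $K+(y=\lambda x)\sim0$ by adjunction, with the same residue form. So $D$ has discrepancy $0$ over it too.

\emph{Case {\rm(I)}.} Let $Z$ be the hypersurface $F=0$ in the toric variety with irrelevant ideal $(x,y)\cap(u,v,z,t)$. It is the family of all the quartics $T$ over $\P^1_{x:y}$. The complement of $U$ in $Z$ is the prime divisor $u=v=0$, which dominates $\P^1_{x:y}$.

Along this divisor, $Z$ is singular only on the two sections traced by $p_z$ and $p_t$. These points are cDV: either the quadratic part has rank at least $2$, or \eqref{DE} applies to every fibre. So every divisor of discrepancy $0$ with centre outside $U$ dominates $\P^1_{x:y}$. This is a contradiction.

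\emph{Cases {\rm(II)} and {\rm(III)}.} Here $s$ is a section of $4H$. Let $B$ be the smooth locus of $\P(1,1,4)_{x:y:s}$. Let $W$ be the family of plane cubics
\[us+Q=P-v^3s=0\]
in the $\P^3$ bundle over $B$ with coordinates $u,v,z,t$. As the fibre $u=0$ of $X$ is integral, the linear form $Q$ is nonzero for every $(x:y)$. We have $U=W\setminus(u=v=0)$. Since $W\to B$ is proper and the centre of $D$ is not in $C'$, the divisor $D$ has a centre on $W$. We describe $W$ along $u=v=0$.

In case (III), this locus consists of the section $o=(t=0)$ and the curves $z=A_2=0$. Along these curves $B_4\ne0$ and the second equation has linear part $u$, so $W$ is smooth. Along $o$ the second equation can be solved for $t$.

In case (II), the locus consists of the section $o=(z=0)$ and, if $x\mid B_3$, the surface $D_0=(x=0)$. The second equation can be solved for $v$ along $o$, and for $x$ along $D_0\setminus o$.

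After each of these three eliminations, $W$ is a hypersurface in which the coordinate $s$ enters the terms of order at most $2$ only through $us$. So its singularities are of type $cA$. Moreover, the vanishing of $\partial/\partial u$ determines $s$ from the other coordinates. Thus $o$ has at most one singular point over each $(x:y)$. On $D_0\setminus o$, the derivative $\partial/\partial v$ has the form $B_4-(t^2+\alpha t+\beta)\,\partial B_3/\partial x$, where $B_4\neq0$. It has finitely many zeros in $t$. Consequently $(x:y)$ is not constant on any singular curve of $W$. It follows that we are in case (II) and $D=D_0$.

Let $R$ be the local ring of $B$ along $x=0$. Then $W_R$ is a regular surface, proper over $R$, with trivial canonical class. The curve $D_0$ is a component of its closed fibre and meets the section $o$. So $no+D_0$ is relatively nef and big for large $n$, and hence relatively semiample. This gives a function that is regular on $U_R$ and has a pole along $D_0$. Since $X'$ is normal and $X'\setminus U$ has codimension $2$, the function is regular on $(X'\setminus C')_R$. But this scheme contains the generic point of the centre of $D_0$, a contradiction.

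So $X'$ is terminal, and Lemmas~\ref{mmp} and~\ref{weak} give the link.
\end{proof}

\section{The Picard group and the new models}\label{examples}

General members of Families 1--13 are $dP_2$ fibrations by \cite{Ahm}. We now construct members of Families 14--22 that satisfy the conditions of Table~\ref{new}.

\subsection{The Picard group}

\begin{lm}\label{cone}
Let $X\subset\F$ be a terminal hypersurface of degree $4$ with integral fibres. Suppose that some fibre $X_0$ is a cone over a smooth curve, and that $X$ is smooth along $X_0$. Then $X$ is a $dP_2$ fibration.
\end{lm}

\begin{proof}
A Weil divisor $D$ is Cartier near $X_0$, and $\rho(X_0)=1$. So some $D-\alpha H$ is numerically trivial on $X_0$. On a general fibre it has square zero and degree zero, and so it is trivial by the Hodge index theorem. As all fibres are integral, $H$ and $L$ span $\Cl X\otimes\Q$.
\end{proof}

Take
\[F=F_1(u,v,x,z,t)+\rho(u,v)\,y^4,\]
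where $\rho$ and $F_1$ are general subject to the following conditions. In Families 14--17 there is no condition. In Family 18 we require $F_1\in(u,v^3)$, and in Families 19--21 we require $F_1\in(u,v)$. In Family 22 we require
\[F_1|_{u=0}=v^3(\alpha zx^3+\beta vx^4).\]
In all cases $\deg\rho=d\ge1$.

By Bertini's theorem, $X$ is quasi-smooth in Families 14--17. In the other families it is quasi-smooth away from $x=y=0$. In Family 18, the terms $ut^2$ and $uz^3x$ leave only the point $u=t=0$ of this curve, where the quadratic part contains $ux$. In Families 19--22, the curve $x=y=0$ is quasi-smooth apart from one or two nodes with $z\ne0$. So $X$ has only points of type $\frac12(1,1,1)$ and isolated $cA$ points.

A fibre is integral unless $F_1$ restricts to a square on it. This imposes at least two conditions at each point $u\ne0$, and does not happen at $u=0$. Over a root of $\rho$, the fibre is the cone over the smooth curve $F_1=0$. Hence $X$ is a $dP_2$ fibration by Lemma~\ref{cone}.

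The conditions of Table~\ref{new} clearly hold in Families 14--20. In Family 21, the cubic over $(x:y:t)=(1:0:1)$ is a general cubic through $o$. So $\O_E(2)\not\cong\O_E(6o)$.

In Family 22 take $f=uv$. The surface $T$ has equation $uP+v^3(\alpha z+\beta'v)=0$, where $P=vt^2+\cdots$ is a cubic that is otherwise general. It has a singular point of type $A_2$ away from $p_t$. At $p_t$ it has a point of type $A_6$ with $i=2$. So
\[\Lambda^2=-2+\tfrac23+\tfrac{10}7=\tfrac2{21}>0.\]
A complete curve in $T\setminus\Lambda$ lies in a level set of the regular function $s$. Eliminating $z$ shows that this level set is a plane cubic
\[vt^2+q_2(u,v)t+c_3(u,v)=0\]
minus the point $p_t$. For each fixed $s$ the pair $(q_2,c_3)$ is arbitrary, and the reducible cubics have codimension $2$. So for general $F$ all these cubics are irreducible, and $T\setminus\Lambda$ contains no complete curve. Thus $\Lambda$ is ample.

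\subsection{Links to Fano 3-folds}

In Families 14, 15, 18 and 19 the polynomials $P_0$ and $Q_0$ are coprime, so Lemma~\ref{cox} gives the Cox ring. A single generator has the least ratio of weight to degree, namely $x$, $t$, $x$ and $t$ respectively. The link contracts its divisor. Setting this generator equal to $1$ in $us+Q=v^js-P=0$ gives the models in Table~\ref{new}. In Family 19 the bidegree $(-2,2)$ of $t$ is divisible by $2$, which accounts for the group $\mu_2$.

In Family 20 we have $m=3$. By \eqref{numbers}, $D_t^2H=3-5+\frac34<0$ on $X'$. Since $H$ is nef there, $D_t$ lies outside the mobile cone. So the link ends in a divisorial contraction.

In particular, the examples in these five families are not birationally rigid.

\subsection{Birational involutions}

In Family 16, the projection $X\to\P(1,1,1,2)$ has degree $2$ and contracts no divisor. Its involution $\iota$ is an isomorphism in codimension one, and $\iota^*L=4H-L$.

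In Families 17, 21 and 22, outside a subset of codimension two, $X$ is the complement of a section $o$ in a family of plane cubics. The base is $\P^2$, $\P(1,1,2)$ or $\P(1,1,4)$ respectively. All but finitely many of the cubics are smooth at $o$. All but finitely many are also integral: this follows from \eqref{curves}, and from the equation for the cubics over $x=0$ in Family 22. So inversion with origin $o$ defines an isomorphism $\iota$ in codimension one. It satisfies $\iota^*L=nH-L$ for some $n$.

In these four families $\iota^*L$ spans the second edge of the mobile cone. The link is therefore the involution $\iota$, and it ends at $X$ itself. We do not decide whether these examples are birationally rigid. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{AK} H. Abban and I. Krylov, \emph{Birational rigidity of orbifold degree 2 del Pezzo fibrations}, arXiv:1710.05328.
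\bibitem{Ahm} H. Ahmadinezhad, \emph{On non-rigid del Pezzo fibrations of low degree}, arXiv:1010.4774.
\bibitem{Ahm2} H. Ahmadinezhad, \emph{Singular del Pezzo fibrations and birational rigidity}, arXiv:1401.1642.
\bibitem{AZ} H. Ahmadinezhad and F. Zucconi, \emph{Mori dream spaces and birational rigidity of Fano 3-folds}, arXiv:1407.3724.
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{Bro} G. Brown, \emph{Flips arising as quotients of hypersurfaces}, Math. Proc. Cambridge Philos. Soc. 127 (1999).
\bibitem{BCZ} G. Brown, A. Corti and F. Zucconi, \emph{Birational geometry of 3-fold Mori fibre spaces}, arXiv:math/0307301.
\bibitem{BZ} G. Brown and F. Zucconi, \emph{Graded rings of rank 2 Sarkisov links}, Nagoya Math. J. 197 (2010).
\bibitem{Gri1} M. Grinenko, \emph{Birational properties of pencils of del Pezzo surfaces of degree 1 and 2}, arXiv:math/0002252.
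\bibitem{Gri2} M. Grinenko, \emph{Birational models of del Pezzo fibrations}, arXiv:math/0209394.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Oka2} T. Okada, \emph{Birational Mori fiber structures of $\Q$-Fano 3-fold weighted complete intersections}, arXiv:1310.5315.
\bibitem{Oka1} T. Okada, \emph{On birational rigidity of singular del Pezzo fibrations of degree 1}, arXiv:1806.04554.
\bibitem{PR} S. Papadakis and M. Reid, \emph{Kustin--Miller unprojection without complexes}, J. Algebraic Geom. 13 (2004).
\bibitem{Puk} A. Pukhlikov, \emph{Birational automorphisms of algebraic threefolds with a pencil of del Pezzo surfaces}, Izv. Math. 62 (1998).
\bibitem{YPG} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem{Tak} K. Takeuchi, \emph{Weak Fano threefolds with del Pezzo fibration}, arXiv:0910.2188.
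\end{thebibliography}

\end{document}
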